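# Exact spectrum of the $SU(m|n)$ supersymmetric electronic model on Heun lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the $SU(m|n)$ model with inverse square exchange on lattices formed by the zeros of Heun polynomials. The uniform and Hermite lattices are degenerate members of this family. It also contains a ring of variable density that joins them, and open chains with elliptic exchange. Under an explicit non-resonance condition, we prove that a set of algebraic Bethe equations gives every energy level with its multiplicity, for all $m$, $n$ and all lengths.

## I. Introduction

Exchange models of inverse square type are among the few strongly correlated systems whose whole spectrum is known at finite size. The basic examples are the Haldane–Shastry chain on a uniform ring [1] and the Polychronakos–Frahm chain on the zeros of a Hermite polynomial [2]. Liu and Wang [3] extended both to $m$ bosonic and $n$ fermionic species. They constructed Jastrow eigenstates and proposed the full spectra, with the degeneracies left open.

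The spectra and degeneracies on these two lattices have since been determined [4]. Further solvable chains have been found on the zeros of Laguerre and Jacobi polynomials [5,6]. In all these cases the lattice comes from an equation of hypergeometric type, and each energy is a sum of values of one dispersion function. Outside this class, the uniform elliptic $SU(2)$ chain has a Bethe ansatz [7], and commuting charges have been constructed for elliptic chains [8]. Chains frozen in more general external fields are discussed in [7,9], but we know of no determination of their spectra beyond the hypergeometric cases.

Here we determine the spectrum when the lattice comes from Heun's equation or one of its confluent forms. The model retains a conserved integer $d$, and in each sector it is equivalent to a $gl_{2d+1}$ Gaudin model with three sites. This leads to Bethe equations, which we prove to be complete.

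Several earlier ideas enter. Polynomial spaces of bounded degree were used for quasi-exactly solvable spin Calogero models in [10], and their relation to descents goes back to [11]. Our Bethe equations extend the degenerate orthogonality of [12] from one polynomial to a space of polynomials. The finiteness proof uses Wilson's description of polynomial spaces by local conditions [13]. The completeness proof rests on a theorem of Mukhin, Tarasov and Varchenko [14].

Section II defines the model and its sectors. Section III states the solution, and Sections III–V prove it. Section VI treats the ring.

## II. The $SU(m|n)$ model on a Heun lattice

Each of $L$ sites holds one particle, which is either a boson with $m$ flavors or a fermion with $n$ flavors. Let $\Pi_{ij}$ be the graded permutation. Fix polynomials
$$P(x)=p_0+p_1x+p_2x^2+p_3x^3\not\equiv0,\qquad W(x)=w_0+w_1x+w_2x^2,$$
and put $P(x,y)=p_0+\frac12p_1(x+y)+p_2xy+\frac12p_3xy(x+y)$. The Hamiltonian is
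$$H=\sum_{i<j}J(z_i,z_j)(1-\Pi_{ij}),\qquad J(x,y)=\frac{P(x,y)}{(x-y)^2}.\tag{1}$$
The sites $z_i$ are distinct and satisfy
$$P(z_i)\sum_{j\ne i}\frac1{z_i-z_j}=W(z_i).\tag{2}$$
Equivalently, $\psi=\prod_i(x-z_i)$ solves a Heun equation $P\psi''-2W\psi'+(\alpha x+\beta)\psi=0$. The main cases are the following.

- $P=1$ gives $J=(z_i-z_j)^{-2}$. The Hermite lattice has $W=x$.
- $P=-x^2$ with $|z_i|=1$ gives $J=|z_i-z_j|^{-2}$. The uniform lattice has $W=-(L-1)x/2$.
- $P=4x^3-g_2x-g_3$ with $z_i=\wp(\xi_i)$ gives $J=\wp(\xi_i-\xi_j)+\wp(\xi_i+\xi_j)$.

The hypergeometric lattices arise for $p_3=w_2=0$.

The Hilbert space is the sum of $\mathcal V_\lambda\otimes S^\lambda$ over partitions $\lambda$ of $L$ with $\lambda_{m+1}\le n$ [15]. Here $\mathcal V_\lambda$ is an irreducible supermultiplet and $S^\lambda$ is an irreducible representation of the permutation group. It therefore suffices to diagonalize $H$ on each $S^\lambda$. Every eigenvector there gives one supermultiplet $\mathcal V_\lambda$.

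As in [3], we use wavefunctions of the particle coordinates $(x_1,\dots,x_L)$, which run over the $L!$ orderings of the sites. Then $H=\sum_{i<j}J(x_i,x_j)(1-M_{ij})$, where $M_{ij}$ interchanges $x_i$ and $x_j$. This operator commutes with permutations of the coordinates. On the multiplicity space of $S^\lambda$ it acts as (1) does on $S^\lambda$.

Let $V_d$ be the space of polynomials of degree at most $d$ in one variable. Put $Z=\sum_iz_i$ and $\kappa=w_2-(L-1)p_3$, and define
$$h_{ij}=J(x_i,x_j)(1-M_{ij})-\frac{P(x_i)\partial_i-P(x_j)\partial_j}{x_i-x_j},$$
$$H_d=\sum_{i<j}h_{ij}+\sum_i\big[W(x_i)\partial_i-\kappa d\,x_i\big].\tag{3}$$
The operator $H_d$ preserves $V_d^{\otimes L}$. The poles at $x_i=x_j$ cancel because $P(x,x)=P(x)$, and the terms of degree $d+1$ in $x_i$ cancel by the choice of $\kappa$. On the lattice, (2) removes all derivatives from (3), so
$$HF=(H_d+\kappa dZ)F,\qquad F\in V_d^{\otimes L}.\tag{4}$$
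Hence $H$ preserves the space $\mathcal F_d$ of wavefunctions obtained by restricting $V_d^{\otimes L}$ to the lattice. By interpolation, $\mathcal F_{L-1}$ contains all wavefunctions.

Let $\sigma_0,\dots,\sigma_L$ be the elementary symmetric polynomials, and set
$$I_d=\sum_k\sigma_kV_{d-1}^{\otimes L},\qquad G_d=V_d^{\otimes L}/I_d .$$
The identity $H_d(\sigma_kF)=(H_1\sigma_k)F+\sigma_kH_{d-1}F$ shows that $H_d$ acts on $G_d$. Since the $\sigma_k$ are constant on the lattice, $G_d$ maps onto $\mathcal F_d/\mathcal F_{d-1}$.

These maps are isomorphisms. Indeed, $\bigoplus_dV_d^{\otimes L}$ is the coordinate ring of the Segre variety $(\mathbb P^1)^L$, which has degree $L!$ and is Cohen–Macaulay [16]. The $\sigma_k$ are $L+1$ linear forms with no common zero on this variety. The ring is therefore free over $\mathbb C[\sigma_0,\dots,\sigma_L]$, and $\sum_d\dim G_d=L!$.

We call the multiplicity space of $S^\lambda$ in $G_d$ the sector $(\lambda,d)$, and write $f_{\lambda,d}$ for its dimension. Freeness gives
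$$\sum_df_{\lambda,d}\,q^d=(1-q)^{L+1}\sum_ds_\lambda(1^{d+1})\,q^d,$$
where $s_\lambda$ is a Schur function. Thus $f_{\lambda,d}$ counts the standard tableaux of shape $\lambda$ with $d$ descents [17]. It vanishes unless
$$\lambda_{d+2}=0,\qquad \lambda_1\le L-d.\tag{5}$$
For $d=0$ only $\lambda=(L)$ occurs, and its energy is zero.

The Jastrow singlet remains an eigenstate on every Heun lattice. Let $L=n(d+1)$, with $d+1$ fermions of each flavor. Up to scale, the only element of $V_d^{\otimes L}$ antisymmetric within each flavor is
$$F_0=\prod_{\substack{i<j\\ \text{same flavor}}}(x_i-x_j).$$
It must therefore be an eigenvector of $H_d$. Number the particles so that the flavors repeat cyclically. For $|x_1|\gg\dots\gg|x_L|$, the leading monomial of $F_0$ has exponents $d,d-1,\dots,0$, each repeated $n$ times. The degree-preserving part of $H_d$ acts on its coefficient as $\sum_i[w_1-p_2(L-i)]x_i\partial_i$. The energy is then
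$$E=\kappa dZ+\sum_{k=1}^d\varepsilon(nk),\qquad 
\varepsilon(D)=D\Big[w_1-p_2\Big(L-\frac{D+1}2\Big)\Big].\tag{6}$$

## III. Bethe equations and energy spectrum

We call the lattice *non-resonant* if both of the following hold.

1. At each simple zero $e$ of $P$, the number $2W(e)/P'(e)$ is not an integer. At each multiple zero, $W(e)\neq0$.
2. If $p_3\ne0$, then $2w_2/p_3$ is not an integer. If $p_3=0$, then $w_2\ne0$.

On polynomials in a variable $t$, define
$$Tf=Pf'+\big[2W-(L-2)P'\big]f=\Omega^{-1}(P\Omega f)',\qquad 
\frac{\Omega'}{\Omega}=\frac{2W-(L-1)P'}{P}.\tag{7}$$
By condition 2, $T$ raises every degree by exactly two. Each polynomial $f$ therefore has a unique remainder $[f]\in V_1$ modulo the image of $T$.

Fix $d\ge1$ and $\lambda$ obeying (5), and put
$$\bar d=L-1-d,\qquad N=d\bar d,\qquad R=\bar dP'-2W,\qquad l_j=L-2+j-\lambda_j .$$
The unknown is a $d$-dimensional subspace $U\subset V_{L-2}$, with basis $u_1,\dots,u_d$. Form the vectors $\mathbf m_k=([t^ku_1],\dots,[t^ku_d])\in\mathbb C^{2d}$. The Bethe equations are
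$$\operatorname{rank}(\mathbf m_0,\dots,\mathbf m_{l_j-1})\le d+j-2,\qquad j=1,\dots,d+1.\tag{8}$$
They require certain minors to vanish, and we count solutions with their multiplicity in that polynomial system.

**Theorem.** *On a non-resonant lattice, (8) has exactly $f_{\lambda,d}$ solutions. For each solution, the Wronskian $Y$ of $u_1,\dots,u_d$ has degree $N$, and none of its roots $t_1,\dots,t_N$ is a zero of $P$. The eigenvalues of $H$ in the sector $(\lambda,d)$, with their multiplicities, are*
$$E(U)=\kappa dZ+\sum_{D=1}^d\varepsilon(D)+\frac12\sum_{i=1}^N\chi(t_i),\qquad 
\chi(t)=\frac{R(0)P(t)-P(0)R(t)}{t\,P(t)}.\tag{9}$$

We first prove the assertion about $Y$. Let $Y_0$ be the largest factor of $Y$ coprime to $P$, and let $N_0$ be its degree. Since $\deg Y\le N$, it is enough to show that $N_0\ge N$.

Let $\mathcal N$ be the space of polynomials $f$ such that $fU$ lies in the image of $T$. Its codimension is at most $2d$. List the nonnegative integers outside $\{0,\dots,d-2,l_1,\dots,l_{d+1}\}$ as $n_0<n_1<\cdots$. By (8), the $i$-th degree attained in $\mathcal N$ is at most $n_i$. Also
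$$\sum_{i\ge0}(2d+i-n_i)=\sum_{j=1}^{d+1}(L-d-\lambda_j)=N.\tag{10}$$

Let $D_U$ be the monic differential operator with kernel $U$, and $D_U^*$ its formal adjoint. The kernel of $D_U^*$ is spanned by the functions $u_a^\dagger=\pm Y_a/Y$, where $Y_a$ is the Wronskian with $u_a$ omitted. For $f\in\mathcal N$ write $fu_a=Tf_a$. By variation of constants, the rational function $G=P\sum_au_a^\dagger f_a$ solves
$$\Omega^{-1}D_U^*\,\Omega\,G=f.\tag{11}$$

Up to sign, the operator in (11) is a product of $d$ factors $\partial+\Omega'/\Omega+\phi'/\phi$ with $\phi$ rational. By non-resonance, each factor lowers the order at a zero of $P$ by exactly the multiplicity of that zero. Each factor also changes the degree by exactly $2-\deg P$. Hence $g=Y_0G/P^d$ is a polynomial, linear in $f$, with
$$\deg g=\deg f+N_0-2d.\tag{12}$$

Now take a root of $Y_0$ of multiplicity $r$. Let $o_1<\dots<o_d$ be the vanishing orders of $U$ there, so that $r=\sum_ao_a-\binom d2$. The exponents of $D_U^*$ are $d-1-o_a<d$. Therefore $D_U^*$ maps the series of order at least $d$ onto all power series. It follows that $G$ is such a series plus an element of $\Omega^{-1}\ker D_U^*$.

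This imposes $r$ linear conditions on the derivatives of $g$ at the root. The highest derivatives in these conditions have the orders in $\{0,\dots,r+d-1\}$ other than $r+d-1-o_a$. These orders sum to $r+\binom r2$. All roots together give $N_0$ independent conditions, which define a space of polynomials $\mathcal W$.

Apply these $N_0$ functionals to $e^{st}$ and take the Wronskian in $s$. It is an exponential times a nonzero polynomial. Each root contributes at most $r$ to the degree of this polynomial, so the Wronskian vanishes at $s=0$ to order at most $N_0$.

The $k$-th derivative in $s$ at $0$ evaluates the functionals on $t^k$. The order of vanishing is therefore the sum of the degrees missing from $\mathcal W$, minus $\binom{N_0}2$. This equals $\sum_i(N_0+i-g_i)$, where $g_0<g_1<\cdots$ are the degrees attained in $\mathcal W$. By (12), $g_i\le n_i+N_0-2d$. Equation (10) now gives $N\le N_0$, as required.

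## IV. Equivalence with a Gaudin model

We next rewrite a sector in terms of pencils $A(x)=A_0+xA_1$ of $d\times(d+1)$ matrices. For a row vector $v$, put
$$v_A(x)=\det\begin{pmatrix}A(x)\\ v\end{pmatrix}\in V_d,$$
and let $\Delta(A)$ be the determinant of the map $v\mapsto v_A$. Identify rows with polynomials in $t$ of degree at most $d$. The *standard pencil* has rows $(x-t)t^{i-1}$, and for it $v_A=v$.

By Kronecker's normal form, a pencil of rank $d$ at every $x\in\mathbb P^1$ is equivalent to the standard one under $GL_d\times GL_{d+1}$. If the rank drops at $x=z$, then all $v_A$ vanish at $z$ and $\Delta=0$. The pencils with a rank drop form an irreducible variety. Replacing the last standard row by $\delta+(x-z)t^d$ gives $\Delta=\pm\delta$, so $\Delta$ is an irreducible polynomial. At $\delta=0$ the $v_A$ fill out $(x-z)V_{d-1}$.

For a linear form $\varphi$ on $V_d^{\otimes L}$, define
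$$\Phi(A;v_1,\dots,v_L)=\varphi(v_{1,A}\otimes\dots\otimes v_{L,A})/\Delta(A).\tag{13}$$
By the preceding paragraph, $\Phi$ is a polynomial exactly when $\varphi$ annihilates $\prod_i(x_i-z)V_{d-1}^{\otimes L}$ for all $z$. This means $\varphi\in G_d^*$.

Under $A\to gAg'$ and $v_i\to v_ig'$, the function $\Phi$ is multiplied by $(\det g)^{\bar d}(\det g')^{L-d}$. Every polynomial that is multilinear in the $v_i$ and obeys this rule has the form (13), because its value at the standard pencil determines it.

Put $\nu_j=L-d-\lambda_{d+2-j}$ for $1\le j\le d+1$. Schur–Weyl duality now identifies the dual of the sector $(\lambda,d)$ with the space $\mathcal S$ of highest weight polynomials in $A$ of type $(\bar d^{\,d})$ for $GL_d$ and type $\nu$ for $GL_{d+1}$. In particular, the Cauchy decomposition gives
$$f_{\lambda,d}=\text{coefficient of }s_{(\bar d^{\,d})}(\xi)\text{ in }s_\nu(\xi,\xi),\qquad \xi=(\xi_1,\dots,\xi_d).\tag{14}$$

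Assume for now that $P$ has three distinct zeros $e_1,e_2,e_3$. Write $e_{ab}=e_a-e_b$ and $R/P=\sum_a\theta_a/(x-e_a)$. On polynomials in three $d\times(d+1)$ matrices $X^a$, define
$$O_{ab}=X_{i\alpha}\big(\theta_a\partial^b_{i\alpha}-\theta_b\partial^a_{i\alpha}\big)-X_{i\beta}X_{j\alpha}\partial^a_{i\alpha}\partial^b_{j\beta},\qquad K=-p_3\sum_{c=1}^3e_cO_{ab}.\tag{15}$$
Here $X=X^a-X^b$, repeated matrix indices are summed, and $\{a,b,c\}=\{1,2,3\}$. Section V shows that $K$ is a combination of Gaudin Hamiltonians.

Functions of the differences $X^a-X^b$ are functions of the pencil $A(x)=\sum_a(x-e_a)X^a/P'(e_a)$. Thus $K$ acts on $\mathcal S$. We claim that it is the transpose of
$$2H_d-2\sum_{D=1}^d\varepsilon(D).\tag{16}$$

Let $\mathcal D^a_{i\alpha}$ be the derivative that varies $A_{i\alpha}(x)$ by $x-e_a$. Since $X^a-X^b=-p_3e_{ab}A(e_c)$, we have
$$K=\Big\langle A_{i\beta}A_{j\alpha}\mathcal D^a_{i\alpha}\mathcal D^b_{j\beta}+A_{i\alpha}\big(\theta_ae_{ac}\mathcal D^b_{i\alpha}+\theta_be_{bc}\mathcal D^a_{i\alpha}\big)\Big\rangle ,\tag{17}$$
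with $A=A(e_c)$ and $\langle\,\cdot\,\rangle=-p_3\sum_ce_c(\,\cdot\,)/(e_{ac}e_{bc})$. Put $\pi_c(x)=(x-e_a)(x-e_b)$. Lagrange interpolation gives
$$\langle1\rangle=0,\qquad\langle e_c\rangle=-p_3,\qquad\langle e_c^2\rangle=p_2,\qquad\langle\pi_c(x)\rangle=-p_3x.\tag{18}$$

Consider first one factor $v_A(x)$. Replacing $A(x)$ by $A(x)+sA(e_c)$ turns it into $(1+s)^dv_A\big(\frac{x+se_c}{1+s}\big)$. Differentiating in $s$, we find that $A_{i\alpha}\mathcal D^a_{i\alpha}$ acts as $(x-e_a)[d+(e_c-x)\partial]$. The second order term in (17) acts as
$$-\pi_c(x)\big[d(d-1)+2(d-1)(e_c-x)\partial+(e_c-x)^2\partial^2\big],$$
where the sign comes from interchanging two rows. With $R=r_0+r_1x+r_2x^2$, summing over $c$ gives $Kv_A=Bv_A$, where
$$B=-P\partial^2-R\partial+d\,[r_2+(d-1)p_3]\,x.\tag{19}$$

The second order term can also act once on each factor of $v_A(x)\tilde v_A(y)$. The result is $\pi_c(x)+\pi_c(y)-(x-y)^2$ times the trace of a product of two $d\times d$ matrices. Their entries are the determinants obtained by replacing one row of $A(x)$, or of $A(y)$, by one row of $A(e_c)$.

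By covariance we may evaluate this at the standard pencil. Cramer's rule identifies the first matrix with the operator $v(x)+(e_c-x)C$ on $V_{d-1}$, where
$$(Cf)(t)=f(x)\,v[x,t]-v(x)\,f[x,t]$$
in divided difference notation. The second matrix is $\tilde v(y)+(e_c-y)\tilde C$. Divided differences lower the degree, so only terms containing a rank one factor contribute to traces. This gives $\operatorname{tr}C=v'(x)$ and
$$\operatorname{tr}C\tilde C=v[x,y]\,\tilde v[x,y]-v(x)\,\tilde v[x,y,y]-\tilde v(y)\,v[x,x,y]=h^0\big(v(x)\tilde v(y)\big),$$
where $h^0$ is $h_{12}$ for $P=1$. The required trace is therefore produced by the operator
$$d+(e_c-x)\partial_x+(e_c-y)\partial_y+(e_c-x)(e_c-y)h^0 .$$
Using (18), the two-body part of $K$ is
$$\begin{aligned}k&=2P(x,y)h^0+p_3(x-y)(x\partial_x-y\partial_y)-dp_3(x+y)\\
&=2h_{12}+P'(x)\partial_x+P'(y)\partial_y-dp_3(x+y).\end{aligned}\tag{20}$$

It remains to include the denominator in (13). The expression $\Gamma(f,g)=K(fg)-fKg-gKf$ is a derivation in each argument. Since $\Delta$ is an antisymmetrized product of $d+1$ factors $v_A$,
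$$\Gamma(v_A,\Delta)=\Delta\,(\operatorname{tr}_2k)\,v_A,\qquad\Gamma(\Delta,\Delta)=\Delta^2\operatorname{tr}k,\qquad K\Delta=\Delta(\operatorname{tr}B+\operatorname{tr}_{\Lambda^2}k).$$
Here $\operatorname{tr}_2$ is the trace over the second variable. Hence $K$ acts on the argument of $\varphi$ in (13) as
$$\sum_{i<j}k_{ij}+\sum_i(B-\operatorname{tr}_2k)_i+\operatorname{tr}_{\mathrm{Sym}^2}k-\operatorname{tr}B.\tag{21}$$

To compute $\operatorname{tr}_2k$, expand $k(v(x)y^s)$ at large $y$, using
$$2J=p_3x+\frac{P'(x)}{y-x}+\frac{2P(x)}{(y-x)^2}.$$
Take the coefficient of $y^s$ and sum over $0\le s\le d$. The exchange term contributes $-(p_3xv+P'v'+Pv'')$ in total. The other terms contribute $P'v'+(1-d-2s)p_3xv$ for each $s$. Thus
$$\operatorname{tr}_2k=-P\partial^2+dP'\partial-d(2d+1)p_3x .$$
The second derivatives cancel in (21). With $R=\bar dP'-2W$, its two sums add up to $2H_d$.

Finally, the diagonal entry of $k$ on the symmetric monomial with exponents $s'\ge s$ is $2p_2s$. The constant in (21) is therefore
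$$\sum_{s=0}^d\big[2p_2s(d+1-s)+r_1s+p_2s(s-1)\big]=-2\sum_{s=1}^d\varepsilon(s).$$
This proves (16).

## V. Completeness of the Bethe equations

Both (8) and the action of $H_d$ on $G_d$ depend only on $P$ and $W$. We compare them on a dense set of these parameters and then extend the result.

Take the $e_a$ real and distinct, and the $\theta_a$ integers not smaller than $L^2$. Put $\Theta=\sum_a\theta_a$ and $\omega=\prod_a(t-e_a)^{\theta_a}$.

Realize the $gl_{2d+1}$ module of highest weight $(\theta_a^{d+1},0^d)$ on products of $\theta_a$ maximal minors of the matrix $(\mathbf 1\,|\,(X^a)^{\mathsf T})$. It contains all polynomials of degree at most $N$ in $X^a$. The off-diagonal raising operators are the $\partial^a_{i\alpha}$. The operator $\sum E^{(a)}_{rs}E^{(b)}_{sr}$ is the normal ordered product
$$(\theta_a\delta_{\alpha\beta}-X_{i\beta}\partial^a_{i\alpha})(\theta_b\delta_{\alpha\beta}+X_{j\alpha}\partial^b_{j\beta})=(d+1)\theta_a\theta_b+O_{ab}.$$
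Singular vectors of the triple tensor product are translation invariant highest weight polynomials. Therefore $\mathcal S$ is the space of singular vectors of weight
$$\mu=(\Theta-\nu_{d+1},\dots,\Theta-\nu_1,\bar d,\dots,\bar d).$$

We use the following theorem [14]. Place irreducible polynomial $gl_r$ modules of highest weights $\Lambda^a$ at distinct real points $e_a$, and form the row determinant
$$\operatorname{rdet}\Big(\delta_{ij}\partial_t-\sum_a\frac{E^{(a)}_{ji}}{t-e_a}\Big).$$
Its coefficients commute. On singular vectors of weight $\mu$ they are diagonalizable, with simple joint spectrum. On each joint eigenvector one obtains a scalar operator $\mathfrak D$ whose kernel $\mathcal X$ consists of polynomials. The degrees in $\mathcal X$ are $\mu_i+r-i$, and the vanishing orders at $e_a$ are $\Lambda^a_i+r-i$.

In our case this gives $f_{\lambda,d}$ distinct spaces $\mathcal X$. Each has Wronskian $\omega^{d+1}$, and
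$$\text{degrees }\ \bar d,\dots,L-2\ \text{ and }\ \Theta+3d-1-l_j\le\Theta+2d,$$
$$\text{orders at }e_a:\ \ 0,\dots,d-1\ \text{ and }\ \theta_a+d,\dots,\theta_a+2d .$$
Set $U=\mathcal X\cap V_{L-2}$. It has dimension $d$. Its orders at $e_a$ must be $0,\dots,d-1$, so $Y(e_a)\ne0$. Each $\psi\in\mathcal X$ agrees with a unique $u_{\psi,a}\in U$ modulo $(t-e_a)^{\theta_a+d}$.

*The space $U$ solves (8).* Here $\Omega=\prod_a(t-e_a)^{-\theta_a-d}$. By (7), the residues of $f\Omega$ depend only on $[f]$. They also determine $[f]$: if they vanish, the primitive of $[f]\Omega$ that decays at infinity is $P\Omega$ times a polynomial of negative degree. The rank in (8) is therefore the rank of the matrix
$$\operatorname{Res}_{e_a}\,t^ku_i\,\Omega ,$$
with $3d$ rows $(a,i)$ and columns $k<l_j$.

If $\psi\in\mathcal X$ has degree at most $\Theta+3d-1-l_j$, the residue theorem gives $\sum_a\operatorname{Res}_{e_a}t^ku_{\psi,a}\Omega=0$ for all $k<l_j$. Such $\psi$ form a space of dimension $2d+2-j$. They give independent relations among the rows, because $\deg\psi<\Theta+3d$. The rank is thus at most $d+j-2$.

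*The space $U$ determines $\mathcal X$.* Suppose $\mathcal X'$ gives the same $U$, and take $\psi\in\mathcal X'$ outside $\mathcal X$. The space $\mathcal X+\mathbb C\psi$ has $d+2$ orders at $e_a$ that are at least $\theta_a+d$. Its Wronskian is then divisible by $\omega^{d+2}$. But this Wronskian has degree at most $(d+2)\Theta-1$, a contradiction.

*The eigenvalue is (9).* Write $\eta=Y'/Y$ and $\rho=\omega'/\omega$. From the orders and the Wronskian of $\mathcal X$,
$$\mathfrak D=\omega D_1\omega^{-1}D_U,\qquad D_1=\partial^{d+1}+\eta\,\partial^d+\cdots,\qquad D_U=\partial^d-\eta\,\partial^{d-1}+\cdots,$$
where $D_1$ and $D_U$ are regular at each $e_a$. Up to terms regular there, the coefficient of $\partial^{2d-1}$ is $\binom{d+1}2(\rho^2-\rho')+\eta\rho$. According to the row determinant, its residue at $e_a$ is $\sum_{b\ne a}[d(d+1)\theta_a\theta_b-O_{ab}]/e_{ab}$. So the Gaudin Hamiltonian $\sum_{b\ne a}O_{ab}/e_{ab}$ has eigenvalue $-\theta_a\eta(e_a)$.

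The operator $K$ is the combination of these Hamiltonians with coefficients $p_3\pi_a(0)$. By partial fractions, its eigenvalue is
$$\sum_i\sum_a\frac{\theta_a\,p_3\pi_a(0)}{t_i-e_a}=\sum_i\chi(t_i).\tag{22}$$

We now pass to general parameters. Let $\mathcal P\subset\mathbb C^7$ be the open set of pairs $(P,W)$ for which $T$ raises every degree up to $3L$ by exactly two. Equations (8) define a closed subscheme of $\mathcal P\times\mathrm{Gr}$, where $\mathrm{Gr}$ is the $N$-dimensional Grassmannian of subspaces $U$.

Remove the parameters for which some solution has $\deg Y<N$ or a common zero of $Y$ and $P$. This is a closed set, since $\mathrm{Gr}$ is projective. By Section III, the remaining open set $\mathcal P^\circ$ contains all non-resonant parameters. Over each point of $\mathcal P^\circ$ the solutions form a projective set inside the affine cell $\deg Y=N$. They are therefore finite in number.

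Conditions (8) describe the degeneracy locus of type $\nu$ for a map from a trivial flag of bundles to $U^*\otimes V_1$. Its expected codimension is $|\nu|=N$. On a smooth variety, such a locus of the expected codimension is Cohen–Macaulay, and its class is $s_\nu$ of the Chern roots of the target bundle [18].

This has two consequences. First, by (14), every fiber over $\mathcal P^\circ$ has total multiplicity $f_{\lambda,d}$. Second, the family is finite and Cohen–Macaulay over a smooth base of the same dimension, and hence flat. The function $\sum_i\chi(t_i)$ is regular on this family. Consequently
$$\prod_U\Big(\zeta-\sum_{D=1}^d\varepsilon(D)-\frac12\sum_i\chi(t_i)\Big),\tag{23}$$
taken with multiplicities, is a polynomial in $\zeta$ whose coefficients are regular on $\mathcal P^\circ$.

The parameters with real $e_a$ and large integer $\theta_a$ are Zariski dense in $\mathcal P^\circ$. At those points we have found $f_{\lambda,d}$ distinct solutions, so we have found all of them. By (16) and (22), the polynomial (23) there equals the characteristic polynomial of $H_d$ in the sector $(\lambda,d)$. The two polynomials therefore agree throughout $\mathcal P^\circ$. Together with (4), this proves the theorem.

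## VI. The $SU(m|n)$ model on a non-uniform ring

Let $z_j=e^{i\vartheta_j}$ maximize the Gross–Witten–Wadia weight [19]
$$\prod_{i<j}|z_i-z_j|^2\,\exp\Big(4\gamma\sum_j\cos\vartheta_j\Big),$$
and take $H=\sum_{i<j}|z_i-z_j|^{-2}(1-\Pi_{ij})$. At $\gamma=0$ the lattice is uniform. As $\gamma\to\infty$, the numbers $\sqrt{2\gamma}\,\vartheta_j$ tend to the Hermite zeros and $H/2\gamma$ tends to the Hermite model. This Hermitian family thus joins the two models of [3], up to additive and multiplicative constants. It differs from the interpolation of [5], which passes through hyperbolic chains on Laguerre zeros.

The stationarity condition is $\sum_{j\ne i}\cot\frac12(\vartheta_i-\vartheta_j)=4\gamma\sin\vartheta_i$. This is (2) with
$$P=-x^2,\qquad W=\gamma(x^2-1)-\tfrac12(L-1)x .$$
The lattice is non-resonant for every $\gamma\ne0$. The remainders in (8) follow from the recursion
$$2\gamma\,[t^{k+2}]=2\gamma\,[t^k]-(L-3-k)\,[t^{k+1}],$$
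and the complete spectrum is
$$E=\gamma d\sum_j\cos\vartheta_j+\frac12\sum_{D=1}^dD(L-D)+\gamma\sum_{i=1}^N\frac1{t_i}.\tag{24}$$
By (6), the Jastrow singlet has energy $\gamma(L/n-1)Z+L(L^2-n^2)/12n$. At $\gamma=0$ this reproduces the value in [3].

As an example, take $L=3$, $\lambda=(2,1)$ and $d=1$. Equation (8) says that the linear polynomial $u_1$ divides $t^2-1$, so $E=\gamma Z+1\pm\gamma$. The sites are at angles $0$ and $\pm\vartheta$, with $\gamma=(1+2\cos\vartheta)/(4\sin^2\vartheta)$. The two energies become
$$\frac{3}{2(1-\cos\vartheta)}\qquad\text{and}\qquad\frac{2+\cos\vartheta}{2\sin^2\vartheta},$$
which are the nonzero eigenvalues of the $3\times3$ one-magnon matrix.

For any $L$, the sectors with $d=1$ have a simple meaning. Regard $V_1$ as a spin one half. Then (3) and (4) reduce the sector $\lambda=(\frac L2+S,\frac L2-S)$, with $S<L/2$, to a single anisotropic spin $S$ in a transverse field:
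$$H=\gamma Z+\tfrac18L^2-\tfrac12S_z^2-2\gamma S_x .$$
At $\gamma=0$ the levels do not depend on $S$, which is part of the extra degeneracy of the uniform ring. The transverse field lifts this degeneracy.

## VII. Conclusion

We have obtained the full spectrum of the $SU(m|n)$ exchange model on every non-resonant Heun lattice. The supermultiplets are labelled by a Young diagram $\lambda$, a descent number $d$ and a solution of (8). Their energies are given by (9). The sites enter that formula only through $\kappa dZ$, so different solutions of (2) with the same $P$ and $W$ have the same spectrum in each sector up to a shift. Since $H_d$ depends linearly on $P$ and $W$, the levels on resonant lattices, including the uniform and Hermite ones, are limits of (9).

We have not determined which solution has the lowest energy at fixed particle numbers. In particular, the Jastrow singlet is shown to be an eigenstate, but we have not proved that it remains the fermionic ground state for all $\gamma$. The thermodynamic limit of (8) also remains to be studied.
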